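\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Generic regularity and persistent dense singularities\\ for contact type Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed manifold of dimension at least three, we determine the contact Tonelli Hamiltonians, uniformly increasing in $u$, for which the solution of $H(x,u,Du)=V(x)$ is smooth on an open dense set when $V$ is generic. This happens if and only if the Pfaffian equation $du=L_v(x,u,0)\,dx$ has a global first integral. Otherwise, for a nonempty $C^2$-open set of smooth potentials, the singular set has infinite $(n-1)$-dimensional measure in every ball.
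\end{abstract}

\section{Introduction}

In Herglotz' variational principle the action of a curve $\xi$ is the final value of a solution of $\dot u=L(\xi,u,\dot\xi)$. Cannarsa, Cheng, Wang and Yan \cite{CCWY} established a Tonelli theory for this problem, and named the singularities of contact type Hamilton-Jacobi equations as one of its intended applications. This paper concerns the size of the singular set for the stationary equation
\begin{equation}\label{HJ}
H(x,u(x),Du(x))=V(x),\qquad x\in M.
\end{equation}
Here $M$ is a closed connected smooth manifold of dimension $n$, and $\Sing(u)$ denotes the set where the viscosity solution $u$ is not differentiable.

There are several reasons to expect that $u$ is smooth outside a small closed set, at least for generic smooth data:
\begin{itemize}
\item[--] For smooth convex Cauchy problems the closure of the singular set is rectifiable \cite{CMS}. For smooth Riemannian and Finsler distance functions it has locally finite $\mathcal H^{n-1}$ measure \cite{IT,LN}.
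\item[--] In finite horizon control problems the singular set is generically nowhere dense \cite{BMN}.
\item[--] Discounted mechanical equations have classical solutions when the discount is large compared with the curvature \cite{Ag}.
\item[--] If $H$ does not depend on $u$, the Aubry set is a hyperbolic equilibrium or periodic orbit for a $C^2$-open and dense set of potentials. This is Ma\~n\'e's conjecture in the $C^2$ topology, recently proved by Du, Su and Thieullen \cite{DST}.
\end{itemize}
In the opposite direction, Santilli \cite{Sa} found solutions of the eikonal equation with dense singularities, using boundaries of low regularity. The results on propagation of singularities in \cite{CCF,CCS} do not bound the closure of the singular set.

We call a Hamiltonian $H(x,u,p)$ \emph{admissible} if it is of class $C^\infty$ and satisfies:
\begin{enumerate}[(H1)]
\item $H_{pp}$ is positive definite everywhere.
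\item $H(x,0,p)/|p|\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
\item There are constants $0<\lambda\le\Lambda$ such that $\lambda\le H_u\le\Lambda$.
\end{enumerate}
Throughout, $H$ is admissible and $L$ is its Lagrangian. The minimum of $H(x,u,\cdot)$ is attained at $p_0(x,u)=L_v(x,u,0)$. The following condition turns out to decide the question.
\begin{enumerate}
\item[(I)] The Pfaffian equation $du=p_0(x,u)\,dx$ has a global first integral. That is, there is $S\in C^\infty(M\times\R)$ with $S_u>0$ and $S_x+S_up_0=0$.
\end{enumerate}
Theorems \ref{regular} and \ref{singular} below give this alternative.

\medskip
\emph{If {\rm(I)} holds, then for an open dense set of $V\in C^\infty(M)$ the solution of \eqref{HJ} is smooth outside a closed set of Hausdorff dimension at most $n-1$. If {\rm(I)} fails and $n\ge3$, then for a nonempty $C^2$-open set of $V\in C^\infty(M)$,}
\[
\mathcal H^{n-1}(\Sing(u)\cap O)=\infty\qquad\textit{for every nonempty open set }O\subset M.
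\]

For example, consider the discounted cell problem
\begin{equation}\label{cell}
\lambda u+\tfrac12|c+Du|^2=V(x)\quad\text{on }\mathbb T^n,\qquad c\in\R^n,\quad n\ge3.
\end{equation}
For each $\lambda>0$, generic regularity holds if $c=0$ and fails for every $c\ne0$. Condition (I) also decides the analogue of Ma\~n\'e's conjecture for \eqref{HJ}; see Corollary \ref{equiv}.

The singular case is the main one. We first make the minimizers follow a hyperbolic attractor in a thin tube. Prescribing the dynamics of minimizers is an old idea \cite{BM,Ma}, but by itself it produces smooth solutions. We therefore add a smoothed concave corner to the potential. Long minimizers avoid the corner, much as they avoid the gaps of an Aubry-Mather set. They never meet its large curvature, so they remain hyperbolic under perturbation. A region of differentiability would be stretched by the dynamics until it met the corner, which is impossible.

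Section 2 recalls the variational facts we need. Section 3 treats the case where (I) holds. Sections 4 and 5 contain the local and global parts of the singular case, and Section 6 draws conclusions. Two auxiliary facts from dynamics are proved in the Appendix.

\section{Calibrated curves and the Lie equation}

Let $G$ be admissible, with Lagrangian $L^G$. Its Lie equation is
\begin{equation}\label{Lie}
\dot x=G_p,\qquad \dot p=-G_x-G_up,\qquad \dot u=p\cdot G_p-G.
\end{equation}
The following facts are known; see \cite{CCWY,WWY}, \cite[Section 2]{CCS} and, for semiconcave functions, \cite{CS}.

\begin{proposition}\label{known}
\begin{enumerate}[\rm(a)]
\item The equation $G(x,u,Du)=0$ satisfies the comparison principle and has a unique viscosity solution $u$. It is Lipschitz and semiconcave, so $\Sing(u)$ is countably $(n-1)$-rectifiable.
\item Every Lipschitz curve $\gamma$ satisfies $\frac d{dt}u(\gamma)\le L^G(\gamma,u(\gamma),\dot\gamma)$ a.e. If equality holds, $\gamma$ is called \emph{calibrated}. It is then a minimizer in Herglotz' problem, and its \emph{lift} $(\gamma,u(\gamma),L^G_v)$ solves \eqref{Lie} and lies in $\{G=0\}$.
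\item Call a calibrated curve on $(-\infty,0]$ a \emph{ray}. Every $x$ is the endpoint of a ray, and the final momenta of these rays are the reachable gradients of $u$ at $x$. The ray is unique if and only if $x\notin\Sing(u)$. This holds at interior points of calibrated curves.
\end{enumerate}
\end{proposition}

A semiconcave function $f$ with $|G(x,f,Df)|\le\delta$ a.e.\ satisfies both inequalities in the viscosity sense. Hence, by comparison,
\begin{equation}\label{comp}
\|u-f\|_\infty\le\delta/\lambda .
\end{equation}
We give the set of admissible Hamiltonians the topology of $C^2$ convergence on compact sets.

\begin{lemma}\label{stab}
If $G_j\to G$, the solutions $u_j$ converge uniformly to $u$. The lifts of $u_j$-calibrated curves lie in a fixed compact set, and their locally uniform limits are lifts of $u$-calibrated curves.
\end{lemma}

\begin{proof}
Since $u$ is Lipschitz, for each $\delta>0$ and large $j$ the functions $u-\delta$ and $u+\delta$ are a subsolution and a supersolution for $G_j$. This proves the first assertion. By convexity of $G_j$ and superlinearity of $G$, the momenta on $\{G_j(x,u_j(x),p)=0\}$ are uniformly bounded. A limit of lifts solves \eqref{Lie} and has scalar component $u(\gamma)$. The last equation in \eqref{Lie} says that $\gamma$ is calibrated.
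\end{proof}

Finally, $H(x,0,p_0(x,u))\le H(x,0,0)+2\Lambda|u|$, so $p_0$ grows at most linearly in $u$. Thus the \emph{horizontal lifts} of a path $x(\cdot)$, that is, the solutions of $r'=p_0(x,r)\cdot x'$, exist along the whole path.

\section{Generic regularity in the presence of a first integral}

Assume (I). Horizontal lifts preserve $S$, so the range of $S(x,\cdot)$ does not depend on $x$. We may assume that it is $\R$. Put $G=H-V$ and $h(x,u)=\min_pH(x,u,p)=-L(x,u,0)$. Define $\zeta\in C^\infty(M)$ by $h(x,\zeta(x))=V(x)$, and set
\[
\sigma(x)=S(x,\zeta(x)),\qquad \vartheta(x)=S(x,u(x)).
\]
The map $V\mapsto\sigma$ is a homeomorphism of $C^\infty(M)$. Proposition \ref{known}(b), applied to constant curves, gives $u\le\zeta$.

\begin{lemma}\label{morse}
Suppose that $\sigma$ is a Morse function. The equilibria of \eqref{Lie} in $\{G=0\}$ are the points $e=(a,\zeta(a),p_0(a,\zeta(a)))$ with $D\sigma(a)=0$. Moreover:
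\begin{enumerate}[\rm(a)]
\item $\vartheta$ increases strictly along nonconstant calibrated curves. The lift of a calibrated curve defined on a half-line converges to an equilibrium.
\item Each $e$ is hyperbolic in $\{G=0\}$. Its unstable manifold has dimension at most $n$, with equality exactly when $a$ is a local minimum of $\sigma$. In that case all stable eigenvalues are smaller than $-H_u(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
An equilibrium in $\{G=0\}$ has $p=p_0$ and $u=\zeta$. Since $H_x+H_uD\zeta=DV$ at such a point, the equation $\dot p=0$ reads $D\zeta=p_0$, that is, $D\sigma=0$.

On $\{G=0\}$ we have $\frac d{dt}S(x,u)=S_u\,(p-p_0)\cdot H_p\ge0$, with equality only if $p=p_0$. An orbit on which $p=p_0$ for an interval of time is an equilibrium. The limit set of a bounded half-orbit is connected and invariant, and $S$ is constant on it. This proves (a).

For (b), use the coordinates $r=S(x,u)$ and $P=S_u(p-p_0)$. Since $dr-P\,dx=S_u(du-p\,dx)$, equation \eqref{Lie} becomes the Lie equation of $S_uG$. This Hamiltonian has its fibrewise minimum at $P=0$. The minimum vanishes on $r=\sigma(x)$ and has $r$-derivative $\mu=H_u(e)$ at $e$. In the coordinates $(x,P)$ on $\{G=0\}$, centred at $e$, the linearized system is therefore
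\[
\dot x=BP,\qquad \dot P=\mu D^2\sigma(a)\,x-\mu P,
\]
with $B$ positive definite. Its eigenvalues solve $\nu^2+\mu\nu=\mu k$, where $k$ runs over the eigenvalues of $BD^2\sigma(a)$, which are real and nonzero. If $k>0$, one root is positive and the other is below $-\mu$. If $k<0$, both have negative real part.
\end{proof}

Let $E$ be the set of local minima $a$ of $\sigma$ with $u(a)=\zeta(a)$. The constant curve at $a\in E$ is calibrated, so it is the only ray ending at $a$. Call $V$ \emph{good} if $\sigma$ is a Morse function and every $a\in E$ is a strict local minimum of $\vartheta$.

\begin{lemma}\label{good}
Good potentials are open and dense in $C^\infty(M)$.
\end{lemma}

\begin{proof}
Primes refer to a potential $V'$ close to $V$. When $\sigma$ is Morse, the critical points of $\sigma'$ are the continuations $a'$ of those of $\sigma$. The inequality $u(a)<\zeta(a)$ persists by Lemma \ref{stab}.

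Let $V$ be good and $a\in E$. The minimum of $\vartheta'$ over a small fixed closed ball about $a$ is attained only in the interior. By Lemma \ref{morse}(a), a ray ending at a minimum point is constant, so that point is $a'$. Thus $V'$ is good.

For density, start with $V$ such that $\sigma$ is Morse. Take $V'=V+\delta W$, where $\delta>0$ is small and $W\ge0$ is smooth and vanishes exactly on $E$. Then $u\le u'\le\zeta'$, so $u'=u$ on $E$, and $E'=E$.

Suppose that $a\in E$ is not a strict local minimum of $\vartheta'$. Choose $x_j\to a$ with $x_j\ne a$ and $\vartheta'(x_j)\le\vartheta'(a)$. Rays of $u'$ ending at $x_j$ cannot converge to $a$. They therefore leave a small fixed ball about $a$, and the time needed tends to infinity by Lemma \ref{stab}. In the limit we obtain a $u'$-calibrated curve $\gamma$ on $[0,\infty)$ that starts on the boundary of the ball and stays in the ball. Its lift lies in the stable manifold of $e$. Hence $D(t)=(u'-u)(\gamma(t))$ is $O(e^{-\nu t})$ for some $\nu>\mu=H_u(e)$. On the other hand, $D\ge0$ and Proposition \ref{known}(b) gives
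\[
\dot D\ge\delta W(\gamma)+L(\gamma,u',\dot\gamma)-L(\gamma,u,\dot\gamma)=\delta W(\gamma)-(\mu+o(1))D .
\]
Thus $D(t)>0$ for $t>0$, and $D(t)\ge e^{-(\mu+o(1))t}$ as $t\to\infty$. This is a contradiction.
\end{proof}

\begin{theorem}\label{regular}
Assume {\rm(I)}, with $n\ge1$. For an open dense set of $V\in C^\infty(M)$, the solution of \eqref{HJ} is $C^\infty$ outside a closed set of Hausdorff dimension at most $n-1$, and the lift of every ray converges to one of finitely many hyperbolic equilibria.
\end{theorem}

\begin{proof}
Let $V$ be good. Let $Z\subset M$ be the union of $\Sing(u)$, the projections of the unstable manifolds of dimension less than $n$, and the critical values of the projections of those of dimension $n$. By the Sard-Federer theorem \cite[3.4.3]{Fe}, the critical values of a $C^\infty$ map into $M$ have dimension at most $n-1$. So $\dim_HZ\le n-1$, and it suffices to show that $u$ is smooth near each $x\notin Z$.

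The unique ray ending at $x$ converges to an equilibrium $e$ over some $a\in E$. The components containing $a$ of the sets $\{\vartheta<\vartheta(a)+\delta\}$ are arbitrarily small neighbourhoods of $a$, and rays cannot leave them in backward time. If such a neighbourhood $O$ is small, the lifts of rays ending in $O$ stay close to $e$ by Lemma \ref{stab}. They therefore lie in $W^u_{\rm loc}(e)$.

There is $t$ such that all rays ending near $x$ are in $O$ at time $-t$. Their final lifts lie in the time-$t$ image of $W^u_{\rm loc}(e)$, close to $(x,u(x),Du(x))$. Since $x$ is a regular value, that image is there a smooth graph over $M$. Its scalar component is $u$.
\end{proof}

\section{Hyperbolic minimizers in a thin tube}

In this section and the next, (I) fails and $m=n-1\ge2$.

\subsection{A normal form along a closed curve}

The first step is in the spirit of Carath\'eodory's criterion for integrating factors \cite{Ca}. The second is a version of Fermi coordinates.

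\begin{lemma}\label{tube}
For arbitrarily large $T$ there are $w\in C^\infty(M)$, $R\in SO(m)$, and coordinates $(s,x')$ near an embedded circle $\{x'=0\}$, with $(s+T,x')\sim(s,Rx')$, such that
\[
K(x,r,\pi):=H(x,w+r,Dw+\pi)-H(x,w,Dw)
\]
satisfies, in $C^\infty_{\rm loc}$ as $\eps\to0$,
\begin{equation}\label{normal}
\eps^{-2}K\big((s,\eps z),\eps^2v,(\eps^2\tau,\eps q)\big)=-\tau+\tfrac12|q|^2+\ell(s)v+O(\eps),\qquad\lambda\le\ell\le\Lambda .
\end{equation}
\end{lemma}

\begin{proof}
If all horizontal lifts of all loops were closed, transport to a base point would define a function $S$ as in (I). So some smooth loop $x(\theta)$, $\theta\in\R/\mathbb Z$, suitably oriented, has a horizontal lift with $r(1)<r(0)$. For a suitable $c>0$, the solution of $r_\theta=p_0(x,r)\cdot x_\theta+c$ with the same initial value is periodic. We obtain a closed curve with
\[
r_\theta>p_0(x,r)\cdot x_\theta .
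\]
This condition is $C^1$-open, so we may assume $x_\theta\ne0$. There is then a unique smooth $\alpha(\theta)>0$ with $L_v(x,r,\alpha x_\theta)\cdot x_\theta=r_\theta$. Introduce time by $dt=d\theta/\alpha$.

Now traverse the curve a large even number of times, perturb $x$ to an embedding, which is possible since $n\ge3$, and recompute $\alpha$. The period $T$ is arbitrarily large and the normal bundle is trivial. Since $\dot r=L_v(x,r,\dot x)\cdot\dot x$, there is a smooth $w$ with $w=r$ and $Dw=L_v(x,r,\dot x)$ along the curve.

Take tubular coordinates with $s=-t$ on the curve. We have $K(x,0,0)=0$, and $K_\pi(x,0,0)=-\partial_s$ on the curve. By Taylor's formula the left side of \eqref{normal} equals
\[
-\tau+A(s)z\cdot q+\tfrac12B(s)q\cdot q+\ell(s)v+O(\eps),
\]
where $B$ is positive definite and $\ell=H_u$. Adding $\frac12\Xi(s)x'\cdot x'$ to $w$ near the curve replaces $A$ by $A+B\Xi$. The symmetric choice $\Xi=-\frac12B^{-1}(B_s+AB+BA^\top)B^{-1}$ gives $B_s=-AB-BA^\top$ for the new $A$. Solve $C_s=-AC$ with $C(0)=B(0)^{1/2}$. Then $CC^\top=B$, so $R=C(0)^{-1}C(T)\in SO(m)$. The substitution $x'=C(s)x''$ yields \eqref{normal}.
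\end{proof}

\subsection{Construction of the potential}

Lemma \ref{plykin} in the Appendix provides an orientation preserving diffeomorphism $F$ of $\R^m$, a nonempty compact set $N$, a number $\rho>0$, a function $y\in C_c^\infty(\R^m)$, and a continuous field $P(z)$ of rank one projections on $N$. With
\[
Q(z,\xi)=|P(z)\xi|-|\xi-P(z)\xi|,
\]
they have the following properties.
\begin{enumerate}[(F1)]
\item $F(N)\subset\operatorname{int}N$.
\item If $z,\tilde z,z_1\in N$, $|\tilde z-z|\le\rho$ and $|z_1-F(z)|\le\rho$, then
\[
Q(z_1,F(\tilde z)-F(z))\ge2Q(z,\tilde z-z)+\tfrac12|\tilde z-z|.
\]
\item $|y|+|\nabla y|>0$ on $N$, and connected subsets of $N\setminus\{y=0\}$ have diameter at most $\rho$.
\end{enumerate}
Given $\delta_0>0$, Lemma \ref{gradient} provides a finite set $\mathcal G\subset C_c^\infty((0,1)\times\R^m)$ with the following property. For each $R\in SO(m)$ there is $g\in\mathcal G$ such that the flow $\Gamma_s$ of $z'=-\nabla g(s,z)$ satisfies
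\begin{equation}\label{approx}
\|\Gamma_1\circ R-F\|_{C^1}<\delta_0\quad\text{on a ball containing }N .
\end{equation}
From now on a prime denotes $d/ds$, and $\nabla=\nabla_z$.

We choose parameters in this order: $\delta_0$ small, $\beta\in(0,1)$ small, $T$ large, $\eps$ small. Constants $C$, and those implicit in $O(\cdot)$ below, depend only on $\lambda$, $\Lambda$, the objects in (F1)--(F3), and $\mathcal G$. Constants $C_T$ may depend on everything except $\eps$. Put
\[
\eta=e^{-\lambda T},\qquad\kappa=T\sqrt\eta .
\]
Both are as small as we like compared with $\beta$.

Take $w,R,\ell$ from Lemma \ref{tube} and $g$ from \eqref{approx}. Let $\chi:[0,T]\to[0,1]$ be smooth, zero on $[0,1]$ and near $T$, equal to one on $[2,T-1]$, with $|\chi'|\le2$. Define
\[
b(s)=\chi(s)e^{-\int_s^T\ell},\qquad a(s)=\mathbf 1_{[T-1,T]}(s)\,(b'-\ell b)(s).
\]
Let $\psi$ be smooth, with $0\le\psi(r)\le|r|$ and $\psi(r)=|r|$ for $|r|\ge\eta$. For $\varsigma=\pm1$ set
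\begin{gather*}
\varphi^\varsigma=g-\varsigma\beta b\,y,\qquad\varphi=\min(\varphi^{+1},\varphi^{-1})=g-\beta b\,|y|,\\
U=-g_s+\tfrac12|\nabla g|^2+\ell g+\tfrac12\beta^2b^2|\nabla y|^2+\beta a\,\psi(y).
\end{gather*}
The functions $g$ and $b$ have disjoint supports in $s$, and $b'-\ell b=O(\eta)$ on $[0,T-1]$. Therefore
\begin{equation}\label{almost}
-\varphi^\varsigma_s+\tfrac12|\nabla\varphi^\varsigma|^2+\ell\varphi^\varsigma=U+O(\eta)\qquad\text{where }\varsigma y\ge0 .
\end{equation}
Both $\varphi$ and $U$ vanish near $s=0,T$ and for large $z$. Through $z=x'/\eps$ they extend by zero to $M$, and $U$ is smooth. Put
\[
V_1=H(x,w,Dw)+\eps^2U,\qquad G_1=H-V_1,
\]
and write the solution for $G_1$ as $u_1=w+\eps^2v$. Apply \eqref{comp} to the semiconcave function $w+\eps^2\varphi$. By \eqref{normal} and \eqref{almost}, for small $\eps$,
\begin{equation}\label{close}
\|v-\varphi\|_\infty\le C\eta .
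\end{equation}

\subsection{Estimates on minimizers}

Along a ray of $u_1$, the quantities $r=u_1-w$ and $\pi=p-Dw$ solve the Lie equation of $K-\eps^2U$, on its zero level. The momenta are bounded uniformly in $\eps$, and $|r|\le C_T\eps^2$. Convexity and $K(x,0,0)=0$ give
\[
\dot r=\pi\cdot K_\pi\ge C_T^{-1}|\pi|^2-C_T\eps^2,\qquad|\dot\pi|\le C_T(|\pi|+\eps).
\]
The first inequality bounds the integral of $|\pi|^2$ over unit intervals by $C_T\eps^2$. The second then gives $|\pi|\le C_T\eps$ everywhere. Thus $q$ is bounded, and the equation $K=\eps^2U$ bounds $\tau$ wherever $z$ is bounded.

The rescaling in \eqref{normal} multiplies the contact form by a constant, so it preserves the form of the Lie equation. In particular $\dot s\to-1$ as $\eps\to0$. Eliminate $\tau$ and use $s$ as the independent variable. A ray, followed backward from $s=0$ and $z\in RN$, then solves on $[0,T]$ a system for $Y=(z,q,v)$:
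\begin{equation}\label{system}
z'=-q+E_1,\qquad q'=\ell q-\nabla U+E_2,\qquad v'=\ell v-\tfrac12|q|^2-U+E_3 .
\end{equation}
It remains in the interior of a closed ball $\mathcal K$ independent of $\eps$. The \emph{error} $E(s,Y)$ tends to zero in $C^1([0,T]\times\mathcal K)$ as $\eps\to0$.

For a solution of \eqref{system} in $\operatorname{int}\mathcal K$, put $Y_1=Y(T)$ and $Y_0=(R^{-1}z(0),R^{-1}q(0),v(0))$. These are two successive states on the section $\{s=T\}$, in the same coordinates. Call the solution a \emph{regular passage} from $Y_0$ to $Y_1$ if
\begin{enumerate}[(P1)]
\item $z_0\in N$, $z_1\in\operatorname{int}N$ and $|z_1-F(z_0)|<\rho$;
\item $|q-\nabla g|<\beta$ on $[0,1]$;
\item $|y(z)|>\eta$ on $[T-1,T]$.
\end{enumerate}
On $[0,1]$ we shall use $\hat q=q-\nabla g(s,z)$. Apart from the terms containing $E$,
\begin{equation}\label{hat}
z'=-\nabla g-\hat q,\qquad\hat q'=(\ell+\nabla^2g)\,\hat q .
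\end{equation}

\begin{lemma}\label{avoid}
A ray of $u_1$ ending on the section at a point $z_0\in N$ makes, in backward time, an infinite sequence of regular passages.
\end{lemma}

\begin{proof}
It suffices to treat the first passage. Take $\eps$ so small that $|E|\le\eta$. Let $\varsigma(s)$ be the sign of $y(z(s))$, with $\varsigma=1$ at zeros. The derivative of $y(z(s))$ vanishes a.e.\ on its zero set. So $\varphi(s,z(s))$ may be differentiated a.e.\ using $\varphi^\varsigma$. By \eqref{almost} and \eqref{system}, $D=v-\varphi$ satisfies along the curve
\[
D'=\ell D-\tfrac12|q-\nabla\varphi^\varsigma|^2+O(\eta).
\]
Using \eqref{close} and the Cauchy-Schwarz inequality, we get
\begin{equation}\label{energy}
\int_0^T|q-\nabla\varphi^\varsigma|\,ds\le C\kappa .
\end{equation}
On $[0,1]$, \eqref{hat} and \eqref{energy} give $|\hat q|\le C\kappa$. This proves (P2) and shows that $z(1)=\Gamma_1(Rz_0)+O(\kappa)$. Since $\int b\le1/\lambda$, we also have
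\[
|z(s)-F(z_0)|\le\delta_0+C\beta+C\kappa,\qquad1\le s\le T .
\]
By (F1), $z(s)\in\operatorname{int}N$ on $[1,T]$, and (P1) holds.

By (F3), $\max(|y|,|\nabla y|^2)\ge c>0$ on $N$. Almost everywhere on $[1,T]$,
\[
|y(z)|'\ge\beta b\,|\nabla y|^2-C|q-\nabla\varphi^\varsigma|-C\eta .
\]
On $[T-2,T-1]$ we have $b\ge e^{-2\Lambda}$. Either $|y(z)|\ge c$ somewhere in this interval, or the first term on the right has integral at least $c\beta e^{-2\Lambda}$ over it. In both cases $|y(z)|\ge c\beta e^{-2\Lambda}-C\kappa>\eta$ on $[T-1,T]$.
\end{proof}

The next lemma expresses hyperbolicity through a function of pairs of points, in the manner of Lewowicz \cite{Le}. It applies to every system \eqref{system} with small error.

\begin{lemma}\label{doubling}
For small $\delta_0,\beta$ and large $T$ there are $c_1,c_2,\eps_1>0$ with the following property. Set
\[
\Psi(Y,\tilde Y)=Q(z,\tilde z-z)+c_1|\tilde q-q|+c_2|\tilde v-v| .
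\]
Suppose $\|E\|_{C^1}\le\eps_1$. Then any two regular passages with $|\tilde z_0-z_0|\le\rho$ and $y(z_1)y(\tilde z_1)>0$ satisfy
\[
\Psi(Y_1,\tilde Y_1)\ge2\Psi(Y_0,\tilde Y_0).
\]
\end{lemma}

\begin{proof}
Write $\Delta$ for the difference between the two solutions, and put $d=|\Delta z(0)|$ and $f=|\Delta q(T)|$. Gronwall's inequality gives $|\Delta Y(s)|\le C_T|\Delta Y(0)|$. So $E$ contributes at most $C_T\eps_1|\Delta Y(0)|$ to each estimate below. We omit this term until the last step.

\medskip\noindent\textbf{Step I: The interval $[0,1]$.}
By \eqref{hat} and (P2), the derivatives of $\Delta\hat q$ and of $\Delta(\Gamma_s^{-1}z)$ are bounded by $C|\Delta\hat q|+C\beta|\Delta z|$. Integrate the first from $s=1$ and the second from $s=0$. For small $\beta$ this gives $\sup_{[0,1]}|\Delta z|\le C(d+|\Delta q(1)|)$, and then
\begin{equation}\label{stepone}
|\Delta q(0)|+\big|\Delta z(1)-\big(\Gamma_1(R\tilde z_0)-\Gamma_1(Rz_0)\big)\big|\le C|\Delta q(1)|+C\beta d .
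\end{equation}

\medskip\noindent\textbf{Step II: The interval $[1,T]$.}
By (P3) and the hypothesis on signs, $\psi(y)=\varsigma y$ near both curves for $s\in[T-1,T]$, with the same $\varsigma$. Hence $|\Delta\nabla U|\le C\beta e^{-\lambda(T-s)}|\Delta z|$ on $[1,T]$. Let $Z=\sup_{[1,T]}|\Delta z|$. Integration from $s=T$ gives
\[
|\Delta q(s)|\le e^{-\lambda(T-s)}\big(f+C\beta(T-s)Z\big).
\]
Consequently $|\Delta q(1)|\le C\eta f+C\beta Z$ and $|\Delta z(s)-\Delta z(1)|\le Cf+C\beta Z$. With \eqref{stepone} this implies $Z\le C(d+f)$. Since $\eta\le\beta$, we conclude that
\[
|\Delta q(0)|\le C\beta(d+f),\qquad\big|\Delta z(T)-(F(\tilde z_0)-F(z_0))\big|\le(\delta_0+C\beta)d+Cf .
\]

\medskip\noindent\textbf{Step III: Conclusion.}
The Lipschitz constant of $Q$ in $\xi$ does not depend on $\delta_0$. So for small $\delta_0$, and then small $\beta$, (F2) and (P1) give
\[
Q(z_1,\tilde z_1-z_1)\ge2Q(z_0,\tilde z_0-z_0)+\tfrac38d-C_1f,
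\]
with $C_1$ independent of $\beta$ and $T$. Put $c_1=C_1+1$, and take $\beta$ so small that $(2c_1+1)|\Delta q(0)|\le(d+f)/8$. Since $e^{\lambda T}\ge3$, the equation for $v$ gives
\[
|\Delta v(T)|\ge3|\Delta v(0)|-C_T(d+|\Delta q(0)|).
\]
Restoring the error term, we find that $\Psi(Y_1,\tilde Y_1)-2\Psi(Y_0,\tilde Y_0)$ is at least
\[
\tfrac14d+|\Delta q(0)|+c_2|\Delta v(0)|-c_2C_T(d+|\Delta q(0)|)-C_T\eps_1|\Delta Y(0)| .
\]
This is nonnegative if $c_2$, and then $\eps_1$, are small.
\end{proof}

We now fix all parameters, with $\eps$ so small that Lemma \ref{avoid} holds and the error for $G_1$ is less than $\eps_1/2$.

\section{Persistence of dense singularities}

\subsection{Confinement of minimizers}

Let $\N_0\subset M$ be the union of the rays of $u_1$ ending in $\Sigma=\{s=T,\ z\in N\}$. It is compact by Lemmas \ref{stab} and \ref{avoid}. Every ray ending in $\N_0$ stays in $\N_0$ and crosses the relative interior of $\Sigma$ transversally at some time in $(-3T,0)$. By Lemma \ref{stab}, such a crossing also occurs for all rays ending in some compact neighbourhood of $\N_0$. Let $\N$ be the union of these rays. Then $\N$ is compact and $\N_0\subset\operatorname{int}\N$. Every ray of $u_1$ ending in $\N$ stays in $\N$, and lies in $\N_0$ for $t\le-3T$.

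\begin{lemma}\label{confine}
There is a smooth $W\ge0$, vanishing on $\N$, with the following property. Every curve $\R\to M$ calibrated by the solution for $G_2=G_1-W$ lies in $\N_0$, and is calibrated by $u_1$ with the same lift.
\end{lemma}

\begin{proof}
Choose smooth $W_j:M\to[0,k]$, zero on $\N$ and equal to $k$ outside the $1/j$-neighbourhood of $\N$. Let $u^j$ be the solution for $G_1-W_j$. By comparison, $D_j=u^j-u_1\ge0$. Along a ray of $u_1$ in $\N$ we have $\dot D_j\le-\lambda D_j$. Since $D_j$ is bounded, it vanishes on $\N$.

Next, $G_1(x,u_1,Du^j)\le k$ a.e. By superlinearity, the Lipschitz constant of $D_j$ is $o(k)$ as $k\to\infty$, uniformly in $j$. Fix $k$ such that $\Lambda D_j\le k/2$ for all $j$. Along a $u^j$-calibrated curve,
\begin{equation}\label{Dj}
\dot D_j\ge W_j-\Lambda D_j .
\end{equation}
Such a curve therefore cannot stay in $\{W_j=k\}$ for longer than $1/\Lambda$.

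We claim that, for large $j$, every ray of $u^j$ ending within $1/j$ of $\N$ is in $\N$ at time $-3T$. Otherwise there is a sequence of exceptions $\gamma_j$. These curves are equi-Lipschitz, so a subsequence converges locally uniformly to a curve $\gamma$ with $\gamma(0)\in\N$. By \eqref{Dj}, $D_j(\gamma_j(t))\le e^{\Lambda|t|}D_j(\gamma_j(0))\to0$. Since $W_j\ge0$,
\[
u^j(\gamma_j(0))-u^j(\gamma_j(t))\ge\int_t^0L^{G_1}(\gamma_j,u^j(\gamma_j),\dot\gamma_j).
\]
By lower semicontinuity of the action, $\gamma$ is a ray of $u_1$. Then $\gamma(-3T)\in\N_0\subset\operatorname{int}\N$, a contradiction.

Take $W=W_j$ for such a $j$. A $u^j$-calibrated curve defined on $\R$ is in $\N$ at arbitrarily large times, and $D_j=0$ at those times. By \eqref{Dj}, $D_j=W=0$ along the whole curve. So it is calibrated by $u_1$, and it lies in $\N_0$.
\end{proof}

\begin{lemma}\label{robust}
There are a neighbourhood $\mathcal U$ of $G_2$ and $t_1>0$ such that, for each $G\in\mathcal U$, every ray stays in the tube for $t\le-t_1$, with $\dot s<0$. On this half-line it makes infinitely many successive regular passages of a system \eqref{system} that depends only on $G$ and has error at most $\eps_1$.
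\end{lemma}

\begin{proof}
Let $G^j\to G_2$ and $t_j\to\infty$, and let $\gamma_j$ be a ray for $G^j$. By Lemma \ref{stab}, a subsequence of the lifts of $\gamma_j(\cdot-t_j)$ converges to the lift of a calibrated curve $\R\to M$ for $G_2$. By Lemmas \ref{confine} and \ref{avoid}, this curve lies in $\N_0$ and consists of regular passages with both ends in $\operatorname{int}N$. These conditions are open. So, for suitable $\mathcal U$ and $t_1$, all rays lie in $\operatorname{int}\N$ and satisfy (P1)--(P3) for $t\le-t_1$.

Over $\operatorname{int}\N$ the Lie equations of $G$ and $G+W$ agree. The Hamiltonian $G+W$ is $C^2$-close to $G_1$ on compact sets, and $\eps$ is fixed. After shrinking $\mathcal U$, its rescaled equation has error at most $\eps_1$ on all of $[0,T]\times\mathcal K$.
\end{proof}

\subsection{The size of the singular set}

The \emph{cut locus} of a solution is the set of points that are not interior points of any calibrated curve.

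\begin{theorem}\label{singular}
Suppose that $n\ge3$ and {\rm(I)} fails. There are $V\in C^\infty(M)$ and a $C^2$-neighbourhood $\mathcal U$ of $H-V$ among admissible Hamiltonians such that, for every $G\in\mathcal U$, the solution $u$ of $G(x,u,Du)=0$ has the following properties.
\begin{enumerate}[\rm(a)]
\item Every path-connected subset of $M\setminus\Sing(u)$ has Hausdorff dimension at most $n-1$.
\item $\mathcal H^{n-1}(\Sing(u)\cap O)=\infty$ for every nonempty open set $O\subset M$.
\item The cut locus is a dense $G_\delta$ set. In particular, it is not contained in countably many Lipschitz hypersurfaces.
\item The endpoints of the rays asymptotic to any given equilibrium or periodic orbit form a set of Hausdorff dimension at most $n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $V=V_1+W$, and $\mathcal U$ from Lemma \ref{robust}. Fix $G\in\mathcal U$.

\medskip\noindent\textbf{Step I: Coherent sets.}
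Consider states $Y_0$ on the section that generate an infinite sequence $Y_0,Y_1,\dots$ of regular passages. Call a set $\mathcal Y$ of such states \emph{coherent} if any two of its elements satisfy
\[
|\tilde z_k-z_k|\le\rho\quad\text{and}\quad y(z_k)y(\tilde z_k)>0\qquad\text{for all }k\ge0 .
\]
Since $\Psi$ is bounded, Lemma \ref{doubling} forces $\Psi\le0$ on $\mathcal Y\times\mathcal Y$. It follows that
\[
|\tilde Y-Y|\le C_T\,|(I-P(z))(\tilde z-z)|,\qquad Y,\tilde Y\in\mathcal Y .
\]
For $z$ near a fixed $z_*$, we may replace $P(z)$ by $P(z_*)$ at the cost of doubling the constant. The projection $I-P(z_*)$ has rank $n-2$. Thus $\mathcal Y$ is a finite union of Lipschitz images of subsets of $\R^{n-2}$. The orbits of \eqref{Lie} through a coherent set therefore project to a subset of $M$ of dimension at most $n-1$.

\medskip\noindent\textbf{Step II: Proof of (a) and (d).}
Let $X\subset M\setminus\Sing(u)$ be path-connected. The unique ray $\gamma_x$ ending at $x\in X$ depends continuously on $x$, by Lemma \ref{stab}. Fix $x_0\in X$ and a real determination of the coordinate $s$ at $\gamma_{x_0}(-t_1)$. Continue it along paths in $X$ starting at $x_0$. Let $X_k$ be the set of endpoints of those paths along which it stays below $(k-1)T$. Then $X=\bigcup_kX_k$.

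For each $x\in X_k$ choose such a path, and let $Y(x)$ be the state of $\gamma_x$ at $s=kT$. Two points of $X_k$ are joined by the concatenation of their paths. For every $j\ge k$, the rays along this concatenation meet $s=jT$ in a path contained in $N\setminus\{y=0\}$. By (F3), the set $\{Y(x):x\in X_k\}$ is coherent. Step I now gives (a).

By Lemma \ref{robust}, no ray is asymptotic to an equilibrium. A periodic orbit to which a ray is asymptotic is calibrated, so it gives a periodic sequence of regular passages, with section points $\bar z_k$. For each phase $i$, the states with $|z_k-\bar z_{k+i}|\le\rho/2$ and $y(z_k)y(\bar z_{k+i})>0$ for all $k\ge0$ form a coherent set. Every ray asymptotic to the orbit meets one of these finitely many sets. This proves (d).

\medskip\noindent\textbf{Step III: Proof of (b) and (c).}
Suppose that $\Sing(u)$ has finite $\mathcal H^{n-1}$ measure in a coordinate cube. Subdividing finely, we find a cube $J$ of side $r$ with
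\[
\mathcal H^{n-1}(\Sing(u)\cap J)<\frac{r^{n-1}}{2n}.
\]
In each coordinate direction, the lines meeting $\Sing(u)\cap J$ then form a proportion less than $1/(2n)$ of the lines through $J$.

Choose $x,\tilde x\in J$ independently and uniformly, and join them by changing one coordinate at a time. Each of the $n$ segments lies on a uniformly distributed line. So the path avoids $\Sing(u)$ with probability at least $1/2$. By Fubini's theorem, some path component of $M\setminus\Sing(u)$ contains a set of positive volume. This contradicts (a) and proves (b).

The complement of the cut locus is the union over $k\ge1$ of the sets $\{\gamma(0):\gamma\text{ is calibrated on }[-1/k,1/k]\}$. They are compact and disjoint from the dense set $\Sing(u)$. Baire's theorem gives (c).
\end{proof}

\section{Concluding remarks}

\subsection{Equivalence of the generic properties}

\begin{corollary}\label{equiv}
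Let $n\ge3$ and let $H$ be admissible. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item Condition {\rm(I)} holds.
\item For an open dense set of $V\in C^\infty(M)$, the solution of \eqref{HJ} is smooth outside a closed set of Hausdorff dimension at most $n-1$.
\item For a $C^2$-dense set of $V\in C^\infty(M)$, it is differentiable on some nonempty open set.
\item For a $C^2$-dense set of $V\in C^\infty(M)$, every ray is asymptotic to one of finitely many equilibria or periodic orbits.
\end{enumerate}
If $H=\lambda u+H_0(x,p)$, these conditions hold exactly when the one-form $p_0(x)\,dx$ is exact.
\end{corollary}

\begin{proof}
By Theorem \ref{regular}, (1) implies (2) and (4), and clearly (2) implies (3). If (1) fails, Theorem \ref{singular}(b) and (d) exclude (3) and (4). In the discounted case, $p_0=Df$ gives the first integral $S=u-f$. A loop with $\oint p_0\ne0$ has non-closed horizontal lifts, which rules out (I).
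\end{proof}

\subsection{Further remarks}

\begin{itemize}
\item[--] Condition (I) holds, with $S=u$, whenever $H$ is even in $p$. It fails for $\lambda u+\frac12|p+A(x)|^2$ unless $A$ is exact, however weak the magnetic term is.
\item[--] In \eqref{cell} with $c\ne0$, the potentials with dense singularities include trigonometric polynomials, because they contain a nonempty open set.
\item[--] When (I) fails, property (4) fails for every positive discount, in contrast with the undiscounted result \cite{DST}. The potentials we construct depend on the discount and need not be small.
\item[--] The case $n=2$ without a first integral is not decided here. We used $n\ge3$ both to embed the long closed curve and to place a hyperbolic attractor in its cross-section.
\end{itemize}

\section*{Appendix}

\begin{lemma}\label{plykin}
For $m\ge2$ there are $F,N,\rho,y,P$ satisfying {\rm(F1)--(F3)}.
\end{lemma}

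\begin{proof}
There is a smooth diffeomorphism of $\R^2$ with a compact hyperbolic attractor whose topological dimension and unstable dimension are both one. This is Plykin's attractor; see \cite[Section 17.2]{KH}. Take its product with a linear contraction of $\R^{m-2}$, and call the attractor $\Omega$. Let $F$ be an even iterate that expands unstable vectors on $\Omega$ by a factor at least $3$ and does not expand stable ones. Let $P$ be the projection onto the unstable line along the stable space, extended continuously to a field of rank one projections near $\Omega$. For $z\in\Omega$,
\[
Q(F(z),DF(z)\xi)\ge3|P\xi|-|\xi-P\xi|\ge2Q(z,\xi)+|\xi| .
\]
By uniform continuity, (F2) holds in a neighbourhood of $\Omega$ for some $\rho>0$.

Since $\Omega$ has dimension one, it is covered by two open sets $O_+$ and $O_-$, each a finite disjoint union of open sets of diameter less than $\rho$ (Ostrand's theorem, see \cite{En}). Choose $y_0\in C_c^\infty(\R^m)$ equal to $1$ on $\Omega\setminus O_-$ and to $-1$ on $\Omega\setminus O_+$. Subtract a regular value in $(-\frac12,\frac12)$ and cut off far from $\Omega$. The result $y$ satisfies, near $\Omega$, the inequality $|y|+|\nabla y|>0$ and the inclusions $\{y>0\}\subset O_+$ and $\{y<0\}\subset O_-$. Any sufficiently small compact trapping neighbourhood $N$ of $\Omega$ has the required properties.
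\end{proof}

The next lemma rests on the known fact that gradient flows generate a dense group of diffeomorphisms isotopic to the identity; see \cite{BP,KMP,AG}. We recall the argument.

\begin{lemma}\label{gradient}
For each $\delta_0>0$ there is a finite set $\mathcal G\subset C_c^\infty((0,1)\times\R^m)$ such that, for every $R\in SO(m)$, some $g\in\mathcal G$ satisfies \eqref{approx}.
\end{lemma}

\begin{proof}
Condition \eqref{approx} is open in $R$, so by compactness it suffices to treat one $R$. On a given ball, the orientation preserving diffeomorphism $F\circ R^{-1}$ agrees with the time-one map of a compactly supported time-dependent vector field. Extend this field periodically, with a large period.

By the product and commutator formulas for flows, the periodic vector fields whose flows are $C^\infty$ limits of compositions of periodic gradient flows form a closed Lie algebra. With $e_k=e^{ik\cdot z}$,
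\[
[k\,e_k,\;l\,e_l]=i(k\cdot l)(l-k)\,e_{k+l}.
\]
For fixed $k+l$, the vectors $l-k$ with $k\cdot l\ne0$ span $\R^m$. So this Lie algebra contains all trigonometric fields, hence all smooth periodic fields. Thus $F\circ R^{-1}$ is approximated on the ball by finite compositions of gradient flows. Reparametrize such a composition smoothly in $s\in(0,1)$, and cut off the potentials away from the trajectories of the ball.
\end{proof}

\end{document}
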